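\documentclass[12pt,leqno]{amsart}
\newtheorem{theorem}{Theorem}
\def\ds{\displaystyle}
\def\CC{{\mathbb C}}
\def\BB{{\mathbb B}}
\def\eps{\varepsilon}
\def\dist{\operatorname{dist}}
\def\Ree{\operatorname{Re}}

\title[The Bergman metric at a convex boundary point]
{A short proof of the Nikolov--Pflug theorem on the Bergman metric
at a convex boundary point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nikolov and Pflug determined the directions in which the Bergman
metric of a pseudoconvex domain blows up at a convex boundary point.
We give a short proof of their theorem, including its part on
unbounded domains. It uses a homothety, a separation argument in a
finite-dimensional space, and one application of H\"ormander's
estimate.
\end{abstract}

\maketitle

Let $L_h^2(D)$ be the space of square-integrable holomorphic
functions on a domain $D\subset\CC^n$, with norm $\|\cdot\|_D$. For
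$z\in D$ and $X\in\CC^n$ put
\begin{align*}
K_D(z)&=\sup\{|f(z)|^2:f\in L_h^2(D),\ \|f\|_D\le1\},\\
M_D(z;X)&=\sup\{|f'(z)X|:f\in L_h^2(D),\ \|f\|_D\le1,\ f(z)=0\}.
\end{align*}
Thus $K_D$ is the Bergman kernel on the diagonal, and wherever it is
positive, $B_D=M_D/\sqrt{K_D}$ is the Bergman metric (see \cite{JP}).

A point $z_0\in\partial D$ is called {\it convex} if $D\cap U$ is
convex for some neighborhood $U$ of $z_0$. The directions of the
affine discs in the boundary centered at such a point form the set
$$L(z_0)=\{X\in\CC^n:z_0+\lambda X\in\partial D
\text{ for all sufficiently small }\lambda\in\CC\}.$$

Herbort \cite{Her} showed that the Bergman metric of a bounded
pseudoconvex domain blows up in every nonzero direction at a convex
point near which the boundary contains no analytic curves. Nikolov
and Pflug \cite[Theorem 2]{NP1} extended this as follows.

\begin{theorem}
Let $D\subset\CC^n$ be a pseudoconvex domain with a convex boundary
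point $z_0$. Suppose that $D$ is bounded or that $L(z_0)=\{0\}$. Then

{\rm(a)} $\ds\liminf_{z\to z_0}K_D(z)\dist^2(z,\partial D)>0$;

{\rm(b)} $B_D(z;X)\to\infty$ as $z\to z_0$ exactly when
$X\notin L(z_0)$, and the convergence is uniform for $X$ in compact
subsets of $\CC^n\setminus L(z_0)$.
\end{theorem}

The proof in \cite{NP1} relies on the Ohsawa--Takegoshi theorem
\cite{OT}, on two localization theorems \cite{DFH,Nik}, and on
Sibony's description of the peak points of convex domains \cite{Sib},
which is obtained there by means of representing measures. Its longest
step, the upper bound for $B_D$ along $L(z_0)$, compares $D$ with
product domains. That step can now be replaced by the general upper
bound for the Bergman metric of a convex domain. This bound was proved
by affine rescaling in \cite{Fra}, and by adapted orthonormal bases
and two-sided kernel estimates in \cite{NP2,NPZ}.

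The aim of this note is to prove Theorem 1 without any of these
results. There are two simplifications. First, the general upper bound
follows in a few lines from a homothety and Cauchy's inequality, with
a constant linear in $n$. Second, no peak function is needed for
unbounded domains. A quadratic polynomial suffices, and it is found by
separating a point from a compact convex set. The bounded and the
unbounded case are then localized by the same $\bar\partial$-argument.
The only substantial result quoted is H\"ormander's estimate
(Theorem 4).

\medskip
{\bf Proof of Theorem 1.} Write $\BB_r=\{w\in\CC^n:\|w\|<r\}$ and
$\BB=\BB_1$. After a translation and a dilation, $z_0=0$ and
$$G:=D\cap\BB$$
is convex. We keep this notation throughout the proof. Recall that
$tG+(1-t)\bar G\subset G$ for $0<t\le1$. Since $0\notin G$, a disc
in $\bar G$ centered at $0$ cannot meet $G$. Also,
$\partial G\cap\BB=\partial D\cap\BB$. Hence
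$$L(0)=\{X\in\CC^n:\lambda X\in\bar G
\text{ for all sufficiently small }\lambda\in\CC\}.\leqno{(1)}$$

We shall use two theorems, both proved below. The first one transfers
the problem from $D$ to $G$.

\begin{theorem}
Under the above assumptions there are $r,C>0$ with the following
property. For any $z\in G\cap\BB_r$ and $f\in L_h^2(G)$ there is
$F\in L_h^2(D)$ such that
$$F(z)=f(z),\qquad F'(z)=f'(z),\qquad\|F\|_D\le C\|f\|_G.$$
\end{theorem}

Together with restriction from $D$ to $G$, this gives
$K_D\le K_G\le C^2K_D$ and $M_D\le M_G\le CM_D$ on $G\cap\BB_r$. So
$K_D$ is positive there, and $C^{-1}B_G\le B_D\le CB_G$. Since
$\dist(z,\partial D)\ge\dist(z,\partial G)$, it is enough to prove
(a) and (b) for $G$.

For $z\in G$ and $X\ne0$, let $d(z;X)$ be the largest $\rho$ such that
$z+\lambda X\in G$ whenever $|\lambda|<\rho$.

\begin{theorem}
Let $G\subset\BB$ be a convex domain, $z\in G$ and $X\ne0$. Then

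{\rm(i)} $\ds K_G(z)\dist^2(z,\partial G)\ge\frac1{4\pi^n}$;

{\rm(ii)} $\ds\frac12\le B_G(z;X)\,d(z;X)\le e(n+1)$.
\end{theorem}

Part (a) follows at once from (i).

Suppose that $B_G(z_j;X_j)$ stays bounded for some sequences
$z_j\to0$ and $X_j\to X\ne0$. By (ii), there is $\eps>0$ with
$d(z_j;X_j)\ge\eps$ for large $j$. In the limit, $\lambda X\in\bar G$
for $|\lambda|<\eps$, so $X\in L(0)$ by (1). Therefore
$B_G(z;X)\to\infty$ uniformly on compact subsets of
$\CC^n\setminus L(0)$.

Conversely, let $X\in L(0)$; the case $X=0$ is trivial. Fix $a\in G$
and choose $\eps>0$ such that $a+\lambda X\in G$ and
$\lambda X\in\bar G$ for $|\lambda|<\eps$. Then
$$ta+\lambda X=t(a+\lambda X)+(1-t)\lambda X\in G,
\qquad 0<t\le1,\ |\lambda|<\eps.\leqno{(2)}$$
Thus $d(ta;X)\ge\eps$, and (ii) shows that $B_G(ta;X)$ stays bounded
as $t\to0$. This proves (b).\qed

\medskip
{\bf Proof of Theorem 3.} We begin with the upper bound in (ii). Let
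$d=d(z;X)$, $0<t<1$, and let $f\in L_h^2(G)$ with $\|f\|_G\le1$. For
$|\lambda|<d$ the homothety
$$T(w)=(1-t)w+t(z+\lambda X)$$
maps $G$ into itself and $z$ to $z+t\lambda X$. A change of variables
gives $\|f\circ T\|_G\le(1-t)^{-n}$. Evaluating $f\circ T$ at $z$, we
get
$$|f(z+t\lambda X)|\le(1-t)^{-n}\sqrt{K_G(z)},
\qquad|\lambda|<d.\leqno{(3)}$$
By Cauchy's inequality in the variable $\lambda$,
$$td\,|f'(z)X|\le(1-t)^{-n}\sqrt{K_G(z)}.$$
Taking $t=1/(n+1)$ yields
$B_G(z;X)\,d\le(n+1)(1+1/n)^n<e(n+1)$.

The two lower bounds come from supporting hyperplanes in the usual
way (cf.\ \cite{BP,NP2}). Take a point $a=z+\lambda X\in\partial G$
with $|\lambda|=d$, and a complex affine function $\ell$ with
$\ell(a)=0$ and $\Ree\ell>0$ on $G$. The function
$h=(\ell-\ell(z))/(\ell+\overline{\ell(z)})$ satisfies $|h|<1$ on $G$,
$h(z)=0$, and
$$|h'(z)X|=\frac{|\ell(z)|}{2d\Ree\ell(z)}\ge\frac1{2d}.$$
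Testing $M_G(z;X)$ with the products $hf$, $\|f\|_G\le1$, we obtain
$M_G(z;X)\ge\sqrt{K_G(z)}/(2d)$. This finishes (ii).

For (i), let $b\in\partial G$ be a point nearest to $z$. After a
unitary transformation, $z-b=(\delta,0,\dots,0)$ with
$\delta=\dist(z,\partial G)$. A supporting hyperplane of $G$ at $b$
also supports the ball $z+\BB_\delta\subset G$. Hence
$\Ree(w_1-b_1)>0$ on $G$. Since $|w_j|<1$ on $G$ for every $j$, the
function $g(w)=(w_1-b_1+\delta)^{-2}$ satisfies
$$\|g\|_G^2\le\pi^{n-1}\int_\delta^\infty\!\!\int_{-\infty}^\infty
\frac{dy\,dx}{(x^2+y^2)^2}=\frac{\pi^n}{4\delta^2}.$$
As $|g(z)|^2=1/(16\delta^4)$, (i) follows.\qed

\medskip
{\bf Remark.} A related idea occurs in \cite{NP1}, where kernels are
compared by translating a piece of the domain. Inequality (3) also
follows from the concavity of $K_G^{-1/(2n)}$, which Xiong \cite{Xio}
derived from Berndtsson's subharmonicity theorem.

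Our argument also gives the estimate on cones in
\cite[Theorem 4(ii)]{NP1}. By scaling, Theorem 3(ii) holds on every
bounded convex domain $D$. Let $0\in\partial D$ and let $Q\subset D$
be compact. By (1) and convexity, $L(0)$ is a linear space, and one
$\eps$ serves in (2), with $D$ in place of $G$, for all $a\in Q$ and
all unit vectors $X\in L(0)$. So
$B_D(ta;X)\le e(n+1)\|X\|/\eps$ for $a\in Q$, $0<t\le1$ and
$X\in L(0)$.

\medskip
It remains to prove Theorem 2. We use H\"ormander's estimate
\cite{Hor} in the following form (see \cite[Theorem 5]{GHH} or
\cite[Proposition 3.2]{HJL}).

\begin{theorem}
Let $\varphi$ be plurisubharmonic on a pseudoconvex domain
$D\subset\CC^n$, not necessarily bounded, and let
$\varphi(w)-\|w\|^2$ be plurisubharmonic on an open set $W\subset D$.
Let $\alpha$ be a smooth $\bar\partial$-closed $(0,1)$-form on $D$
with support in $W$ and $\int_D|\alpha|^2e^{-\varphi}<\infty$. Then
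there is a smooth function $u$ on $D$ with $\bar\partial u=\alpha$ and
$$\int_D|u|^2e^{-\varphi}\le\int_D|\alpha|^2e^{-\varphi}.$$
\end{theorem}

When $D$ is unbounded, the weight $\varphi$ will be built from the
following substitute for a peak function.

\begin{theorem}
Let $G=D\cap\BB$ be as above and let $S=\bar G\cap\partial\BB$. If
$L(0)=\{0\}$, then there is a holomorphic polynomial $P$ of degree at
most two with $P(0)=1$ and $\Ree P<0$ on $S$.
\end{theorem}

{\bf Proof of Theorem 2.} We follow the standard scheme of cutting
off and correcting with a singular weight (cf.\ \cite{DFH,Nik}). If
$D$ is bounded, put $P=0$ and $r=1/4$. Otherwise take $P$ from
Theorem 5 and choose $r\in(0,1/4]$ with $\Ree P>0$ on
$\bar\BB_{3r}$. Let $A=\bar\BB_{3r}\setminus\BB_{2r}$. For
$z\in G\cap\BB_r$ and a constant $N>0$, consider the plurisubharmonic
function
$$\psi_z(w)=N\Ree P(w)+\|w\|^2+(2n+2)\log\|w-z\|.$$

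If $D$ is bounded, set $\varphi_z=\psi_z$. If $D$ is unbounded, note
that the last two terms of $\psi_z$ are bounded on $A\cup S$,
uniformly in $z$. So we may fix $N$, independent of $z$, so large
that $\psi_z>0$ on $A$ and $\psi_z<0$ on $S$. Set
$$\varphi_z=\begin{cases}
\psi_z&\text{on }D\cap\BB_{3r},\\
\max\{\psi_z,0\}&\text{on }G\setminus\BB_{3r},\\
0&\text{on }D\setminus\BB.
\end{cases}$$
This function equals $\psi_z$ near $D\cap\partial\BB_{3r}$ and
vanishes near $D\cap\partial\BB\subset S$.

In both cases $\varphi_z$ is plurisubharmonic on $D$ and equals
$\psi_z$ on $W:=D\cap\BB_{3r}$. Moreover, for some $c$ independent of
$z$,
$$\varphi_z\le c\ \text{ on }D,\qquad
\varphi_z\ge-c\ \text{ on }D\cap A.$$

Fix $\chi\in C_0^\infty(\BB_{3r})$ with $0\le\chi\le1$ and $\chi=1$
on $\BB_{2r}$. Given $f\in L_h^2(G)$, extend $\chi f$ by zero to a
smooth function on $D$. The form
$\alpha=\bar\partial(\chi f)=f\bar\partial\chi$ is supported in
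$W\cap A$. Theorem 4 gives $u$ with $\bar\partial u=\alpha$ and
$$e^{-c}\int_D|u|^2\le\int_D|u|^2e^{-\varphi_z}
\le e^c\max|\bar\partial\chi|^2\,\|f\|_G^2.$$
Near $z$ the function $u$ is holomorphic and
$|u(w)|^2\|w-z\|^{-2n-2}$ is integrable. This forces $u(z)=0$ and
$u'(z)=0$. Hence $F=\chi f-u$ has the required properties, with
$C=1+e^c\max|\bar\partial\chi|$.\qed

\medskip
{\bf Proof of Theorem 5.} The argument is a finite-dimensional
counterpart of the use of representing measures in \cite{Sib,NP1}.
Define $\Phi:\CC^n\to\CC^{n+n^2}$ by
$\Phi(w)=\big((w_j)_j,(w_jw_k)_{j,k}\big)$. The convex hull of
$\Phi(S)$ is compact. If it does not contain the origin, there is a
complex linear form $\Lambda$ with $\Ree\Lambda<-1$ on $\Phi(S)$, and
we take $P=1+\Lambda\circ\Phi$.

Suppose that it does contain the origin. Then
$\sum t_\nu\Phi(a_\nu)=0$ for some $a_1,\dots,a_m\in S$ and some
$t_\nu>0$ with $\sum t_\nu=1$. Put $c_\nu=\langle a_\nu,a_1\rangle$,
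the Hermitian product being linear in its first argument. Then
$|c_\nu|\le1$, $c_1=1$, and
$$\sum t_\nu a_\nu=0,\qquad\sum t_\nu c_\nu=0,\qquad
\sum t_\nu c_\nu a_\nu=0.$$
For $|\lambda|\le1/2$ the numbers
$t_\nu(1+\lambda\bar c_\nu+\bar\lambda c_\nu)$ are therefore
nonnegative and add up to $1$. By convexity, $\bar G$ contains the
point
$$\sum t_\nu(1+\lambda\bar c_\nu+\bar\lambda c_\nu)a_\nu=\lambda X,
\qquad\text{where }X:=\sum t_\nu\bar c_\nu a_\nu.$$
So $X\in L(0)$ by (1). But
$\langle X,a_1\rangle=\sum t_\nu|c_\nu|^2>0$, which contradicts
$L(0)=\{0\}$. This proves Theorem 5, and with it Theorems 2
and~1.\qed

\end{document}
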